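# Berry's Phase from the Euclidean Path Integral in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Euclidean method for Berry's phase is extended to interacting spin systems of any size and dimension. Consider a loop of finite-range Hamiltonians in the interior of the trivial gapped phase. Its Euclidean trace is shown to be nonzero once the period $T$ exceeds a threshold independent of the volume $V$. The logarithm has an expansion in $1/T$ with extensive coefficients and remainders, and the phase equals Berry's phase up to $O(V/T^2)$. For analytic loops an extrapolation lowers the error to $O(Ve^{-cT})$, so that $T=O(\log V)$ suffices. Two spin models show that a spectral gap alone is not enough.

## 1. Introduction

Berry's phase [1] enters a path integral whenever fast variables are integrated out. Kashiwa, Nima and Sakoda [2] showed how to isolate it: pass to imaginary time with the external parameters untouched, and read off the imaginary $O(1)$ term of the exponent.

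In formulas, let $H(s)$ have period 1 and a non-degenerate ground state $\Omega(s)$ of energy $E(s)$. We impose $\langle\Omega|\partial_s\Omega\rangle=0$, so that $\Omega(1)=e^{i\gamma}\Omega(0)$ with $\gamma$ Berry's phase. Put $\hbar=1$ and define
$$\partial_sU_T(s,s')=-TH(s)U_T(s,s'),\qquad U_T(s',s')=1. \tag{1.1}$$
The result of [2] is
$$e^{T\int_{s'}^sE}\,U_T(s,s')\longrightarrow|\Omega(s)\rangle\langle\Omega(s')|\qquad(T\to\infty,\ s>s'). \tag{1.2}$$
Hence the phases of the trace and of the ground state kernel,
$$Z(T)={\rm Tr}\,U_T(1,0),\qquad K(T)=\langle\Omega(0)|U_T(1,0)|\Omega(0)\rangle, \tag{1.3}$$
tend to $\gamma$. Rigorous forms of (1.2), with higher corrections, are known for general dissipative generators [3].

These are statements about a fixed system. A simple example shows what changes when the system is large. Let
$$h(\vartheta)=\tfrac12(1-\sigma^z\cos\vartheta-\sigma^x\sin\vartheta). \tag{1.4}$$
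For one spin with Hamiltonian $h(2\pi s)$, the rotating frame gives the trace
$$z(T)=-2e^{-T/2}\cosh\sqrt{T^2/4-\pi^2}=-e^{-\pi^2/T+O(T^{-3})}. \tag{1.5}$$
For $V$ independent spins $Z=z^V$. When $V\gg T$ this is exponentially smaller than the limit in (1.2), and an estimate in norm says nothing about its phase. The correct statement must concern $\log Z$. With interactions it is not even clear that $Z\neq0$.

The question has practical weight, since imaginary-time ramps are used to measure geometric response in large lattice models [4, 5]. In real time, a spectral gap gives an adiabatic theorem uniform in $V$ [6], but its proof relies on unitarity. Convergent Euclidean expansions are available near classical or stabilizer Hamiltonians and for the AKLT chain [7, 8, 9], and they have been applied to slow real-time driving of weakly perturbed models [10]. Kiumi [11] recently combined cancellation of odd orders with Richardson extrapolation to estimate $\gamma$ in real time, asymptotically at fixed size. We know of no result that justifies the method of [2] uniformly in the volume.

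In this paper we prove such a result, to all orders in $1/T$ and without a small coupling constant. The next section states it. Sections 3 and 4 contain the proof, and Section 5 gives two spin models in which the method fails although the gap is open. Section 6 is the discussion. A change of variables needed in Section 4 is constructed in the appendix.

## 2. Basic Facts and the Main Theorem

Let $\Lambda\subset\mathbb Z^d$ have $V$ sites, each carrying $\mathbb C^q$. Let $B(x,\rho)$ be the ball in the maximum distance. Tori are included, because folding a torus onto a box at most doubles distances. We take
$$H(s)=\sum_{x\in\Lambda}h_x(s),\qquad\|\partial_s^jh_x\|\le J_j\quad(j\ge0), \tag{2.1}$$
with $h_x$ Hermitian, 1-periodic and supported in $B(x,r)$. The loop is called *analytic* if the $h_x$ extend holomorphically to a fixed strip with a uniform bound. It is called *flat* if all their derivatives vanish at $s=0$. Flatness can always be arranged by a reparametrization, which leaves $\gamma$ unchanged.

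At fixed $\Lambda$ the limit (1.2) is elementary. After subtracting $E$, Kato's parallel transport turns the generator into $T\tilde H+\Gamma$. Here $\tilde H\ge0$ has a fixed kernel with projection $P$, and $\Gamma$ is bounded with $P\Gamma P=0$. The propagator of $T\tilde H$ is a contraction tending to $P$. By dominated convergence, only the zeroth term of the Dyson series in $\Gamma$ survives.

Fix a product vector $|0\rangle$, and put $n_x=1-|0\rangle\langle0|_x$ and $N=\sum n_x$. A family $\{A_x\}$ is *almost local* if $\|A_x\|\le f(0)$ and each $A_x$ lies within $f(\rho)$ of an operator supported in $B(x,\rho)$, for every $\rho$. The *decay function* $f$ is nonincreasing and falls faster than any power. Our hypothesis is the following.

**Condition (S).** *There are $c>0$ and unitaries $W(u)$, $-1\le u\le1$, with $W(-1)=1$ and $i\partial_uW=\sum_xg_x(u)W$, such that*
$$H(s)-E(s)\ \ge\ c\,W(s)NW(s)^\dagger\qquad(0\le s\le1). \tag{2.2}$$
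*The $g_x(u)$ are Hermitian, piecewise continuous in $u$, and almost local with a common decay function.*

It follows that $\Omega(s)\propto W(s)|0\rangle$ and that the gap is at least $c$. We do not require $W(1)=W(0)$, so the loop need not be contractible.

Condition (S) holds for every loop in the interior of the trivial phase. By this we mean the following two properties.

- The loop is uniformly gapped, and $H(0)$ is joined to $N$ by a smooth, uniformly gapped path of finite-range Hamiltonians.
- For each decay function there is $\lambda_0>0$, independent of $s$ and $\Lambda$, such that $H(s)+\lambda\sum A_x$ has a non-degenerate ground state for all $|\lambda|\le\lambda_0$ and all Hermitian $A_x$ with that decay.

Indeed, the first property gives $W$ with $\Omega(s)\propto W(s)|0\rangle$ by quasi-adiabatic continuation [12]. The family $Wn_xW^\dagger$ is almost local (Section A.1). The vector $\Omega$ is an eigenvector of $H-\lambda WNW^\dagger$ with eigenvalue $E$ for every $\lambda$. By the second property no level reaches it for $0\le\lambda\le\lambda_0$, and this is (2.2) with $c=\lambda_0$. Robustness of this kind is the subject of the gap stability theorems [13].

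From now on, constants may depend on $d,q,r,J_j$, the data in (S), and the data of analyticity. They never depend on $\Lambda$.

**Theorem 1.** *Assume (S). There are constants $T_0,C_1,C_2,\dots$ such that the following holds for all $T\ge T_0$.*

*(a) $Z(T)\ne0$, and*
$$Z(T)=\exp\Big(-T\int_0^1E\,ds+i\gamma+\xi(T)\Big), \tag{2.3}$$
*where $\xi$ is continuous and, for every $n\ge1$,*
$$\Big|\xi(T)-\sum_{k=1}^{n-1}\frac{a_k}{T^k}\Big|\le\frac{C_nV}{T^n},\qquad|a_n|\le C_nV. \tag{2.4}$$
*The $a_k$ are real for odd $k$ and imaginary for even $k$. In particular $|{\rm Im}\,\xi|\le C_2V/T^2$.*

*(b) For an analytic loop one can take $C_n=C_*^n\,n!$.*

*(c) For a flat loop, (a) also holds for $K(T)$, with the same $a_k$.*

*(d) For $O$ supported in a ball $B(x,r)$, the insertion $\langle O(s)\rangle_T={\rm Tr}[U_T(1,s)\,O\,U_T(s,0)]/Z(T)$ satisfies*
$$\big|\langle O(s)\rangle_T-\langle\Omega(s)|O|\Omega(s)\rangle\big|\le C\|O\|/T. \tag{2.5}$$

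Two consequences follow. The first allows the volume to tend to infinity before the period.

**Corollary 1.** *Let $H(s;\lambda)$, $0\le\lambda\le1$, be a continuous family of loops satisfying (2.1) and (S) with common constants, and let $H(s;0)$ be independent of $s$. At fixed $T\ge T_0$, follow $\arg Z$ and $\gamma$ continuously in $\lambda$ from the value $0$. Then $|\arg Z-\gamma|/V\le C_2/T^2$.*

This branch of $\gamma$ is the flux of Berry's curvature through the surface swept by the loops.

*Proof.* By (2.4), at fixed $V$ and large $T$ the function $\xi$ is the principal logarithm of $Z\,e^{T\int E-i\gamma}$ for all $\lambda$. It is then continuous in $\lambda$. This persists down to $T_0$ because $Z$ has no zeros. At $\lambda=0$ we have $Z>0$ for all $T$, so $\xi$ is real there. Hence $\arg Z-\gamma={\rm Im}\,\xi$. ∎

The second consequence gives the total phase with no choice of branch. For $m\ge1$ and $0\le j<m$ put
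$$T_j=T\sqrt{\frac m{m+j}},\qquad w_j=\prod_{0\le i<m,\ i\ne j}\frac{m+i}{i-j}. \tag{2.6}$$

**Corollary 2.** *The $w_j$ are integers. Under (S), for $T\ge\sqrt2\,T_0$,*
$$\Big|\arg\prod_jZ(T_j)^{w_j}-\gamma\Big|\le C_{2m}V\,(4/T)^{2m}\pmod{2\pi}. \tag{2.7}$$
*For an analytic loop and $m=\lfloor T/(8eC_*)\rfloor\ge1$, the right side is at most $Ve^{-2m}$.*

*Proof.* By Lagrange's formula, $\sum_jw_jP(m+j)=P(0)$ for every polynomial $P$ of degree less than $m$. Newton's formula expresses the same number through forward differences:
$$P(0)=\sum_{k<m}(-1)^k\binom{m+k-1}{k}\Delta^kP(m).$$
So the $w_j$ are integers, $\sum w_j=1$, and $\sum|w_j|\le8^m$.

By (2.4) with $n=2m$, ${\rm Im}\,\xi(T_j)$ lies within $C_{2m}V(\sqrt2/T)^{2m}$ of $P(m+j)$, where $P$ has degree less than $m$ and $P(0)=0$. This gives (2.7). In the analytic case the right side of (2.7) is at most $V(8C_*m/T)^{2m}$. ∎

For an analytic loop and a target error $\epsilon$, the rule for a large system is therefore:

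(i) Take $T$ of order $\log(V/\epsilon)$.

(ii) Evaluate the Euclidean trace at the periods (2.6), which lie between $T/\sqrt2$ and $T$.

(iii) Read off the phase of the product in (2.7).

For a loop that is only smooth, $T$ of order $(V/\epsilon)^{1/(2m)}$ suffices for any fixed $m$.

## 3. Sum over histories

We first treat generators for which $|0\rangle$ is nearly the ground state. The interaction among excitations may be strong. The subtraction of a multiple of $N$, the blocking, and the use of analyticity to gain small factors follow Yarotsky [8]. His relative bound is imposed on every partial sum of the interaction, while we have a bound only on the full sum. A single complex variable overcomes this.

Fix $0<c\le M$ and an integer $R\ge1$. A piecewise continuous generator
$$G(t)=\text{scalar}+\sum_x\big(k_x(t)+v_x(t)\big) \tag{3.1}$$
is *admissible* if $k_x$ and $v_x$ are supported in $B(x,R)$ and
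$$k_x=k_x^\dagger,\qquad k_x|0\rangle=0,\qquad cN\le\sum_xk_x\le MN,\qquad\|v_x\|\le\delta. \tag{3.2}$$
The $v_x$ need not be Hermitian. Time runs over a circle or over a *window* $[-m\tau,m\tau]$, $m\ge1$. On a circle, $\mathcal Z$ is the trace of the time-ordered exponential of $-\int G$. On a window it is the expectation of that operator in $|0\rangle$. We write $\langle O\rangle$ for the normalized insertion of $O$ at $t=0$.

**Proposition 1.** *There are $\tau,\kappa,C>0$, depending only on $d,c,M$, with the following property for $\delta=\kappa R^{-d}$. Consider admissible generators on windows, or on circles longer than a threshold depending on $d,q,c,M,R$. Then $\mathcal Z\neq0$, and $|\langle O\rangle|\le C\|O\|$ for $O$ supported in a ball $B(x,R)$.*

*If the $k_x,v_x$ of two such generators agree on $[-m\tau,m\tau]$, their values of $\langle O\rangle$ differ by at most $Ce^{-m}\|O\|$. A circle is here assumed to have length at least $(2m+1)\tau$.*

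*Proof.* The scalar can be dropped. Let $a$ be a large number, to be fixed in terms of $d$, and put
$$\nu=\frac c{4M},\quad p=\lceil a/\nu\rceil,\quad\ell=2Rp,\quad\tau=\frac{2a}c,\quad\delta=\frac{e^{-a}}{4\tau\ell^d}. \tag{3.3}$$
Cut space into cubic blocks of side $\ell$. Cut time into slabs of length between $\tau$ and $2\tau$, with length exactly $\tau$ inside $[-m\tau,m\tau]$. On a circle we require at least $\max(5,\ell^d\log q)$ slabs.

A *cell* is a block times a slab. Two cells are adjacent if their indices differ by at most 1 in each direction. The only property of $v_x$ that we use is
$$\sum_{x\in\text{block}}\int_{\text{slab}}\|v_x\|\,dt\le e^{-a}, \tag{3.4}$$
which (3.3) ensures with a factor 2 to spare.

*Histories.* Put $d_x=Mn_x-k_x$ and $D=\sum d_x$. Then
$$G=MN-D+\sum_xv_x,\qquad0\le D\le(M-c)N.$$
Expand around $MN$ in a Dyson series. Between successive factors insert the projections on a definite set $S$ of excited sites. The series converges absolutely because $\Lambda$ is finite.

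A *history* $\omega$ consists of events of type $d$ or $v$, each with a time and an anchor $x$, together with the sets $S(t)$. An event changes $S$ only inside $B(x,R)$. Since $d_x$ is Hermitian and annihilates $|0\rangle$, a $d$-event has an excited site in its ball both just before and just after it.

Call a cell *active* if it contains an excited site at some time, or the anchor of a $v$-event. Let $w(A)$ be the total weight of the histories whose set of active cells is $A$.

Suppose $A=A_1\cup A_2$, with no cell of $A_1$ equal or adjacent to a cell of $A_2$. Since $\ell\ge2R$, the ball of each event meets exactly one of the two parts at the time of the event. A history thus splits uniquely into two histories, whose operators act on different tensor factors of the space with excited set $S(t)$. Hence $w(A)=w(A_1)w(A_2)$, on a circle as well as on a window. So $\mathcal Z$ is the partition function of a gas of connected sets of cells, called polymers, which may neither overlap nor be adjacent.

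*A cost for each history.* Define
$$\mathcal C(\omega)=a\,\#\{v\text{-events}\}+\nu\,\#\{d\text{-events}\}+\frac c2\int|S(t)|\,dt. \tag{3.5}$$
We claim that a cost of at least $a$ is located in each active cell together with its adjacent cells. This is clear if a $v$-event is anchored in the cell.

Otherwise, pick an excited site in the cell and follow it backwards in time. On meeting a $d$-event whose ball contains the site, continue with a site of that ball which was excited just before the event. Stop at a $v$-event whose ball contains the site, or at the $p$-th $d$-event, or after time $\tau$, whichever comes first. In a window we cannot reach the initial time, since $S$ is empty there.

Each step moves the site by at most $2R$, so everything visited lies within distance $\ell$ and time $\tau$ of the start. The three endings cost at least $a$, $\nu p$ and $c\tau/2$, respectively. Each is at least $a$, which proves the claim.

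A set $A$ contains at least $5^{-d-1}|A|$ cells with disjoint neighbourhoods. Therefore
$$\mathcal C(\omega)\ge a'|A|,\qquad a'=5^{-d-1}a. \tag{3.6}$$

*Bound on the weights.* Multiply the weight of each history by $e^{-z\mathcal C(\omega)}$, and call the resulting sums $w_z(A)$. They are entire in $z$ and belong to the generator
$$G_z=(M+cz/2)N-e^{-\nu z}D+e^{-az}\sum_xv_x.$$
For ${\rm Re}\,z\ge-1$ we have $|e^{-\nu z}|\le1+c/(2M)$. The Hermitian part of the first two terms is then at least
$$\Big[M-\frac c2-\Big(1+\frac c{2M}\Big)(M-c)\Big]N\ \ge\ 0. \tag{3.7}$$

Let $\mathcal Z_z(A')$ be the sum over histories whose active cells all lie in $A'$. In each slab, this sum keeps only the $v_x$ anchored in $A'$ and compresses the generator to the states with no excitation outside $A'$. Compression preserves (3.7). By (3.4), the product of the slab evolutions has norm at most $e^{|A'|}$.

On a circle, the slab with the fewest cells of $A'$ limits the rank of this product to $e^{|A'|}$, by our condition on the number of slabs. In both cases $|\mathcal Z_z(A')|\le e^{2|A'|}$. Inclusion and exclusion give
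$$|w_z(A)|=\Big|\sum_{A'\subset A}(-1)^{|A\setminus A'|}\mathcal Z_z(A')\Big|\le(2e^2)^{|A|}\qquad({\rm Re}\,z\ge-1). \tag{3.8}$$

Consider $e^{za'|A|}w_z(A)$. It is bounded for ${\rm Re}\,z\ge0$ by (3.6) and absolute convergence, and for $-1\le{\rm Re}\,z\le0$ by (3.8). The Phragmén–Lindelöf principle bounds it at $z=0$ by its supremum on the line ${\rm Re}\,z=-1$. Thus
$$|w(A)|\le\big(2e^{2-a'}\big)^{|A|}. \tag{3.9}$$

*The logarithm.* At most $(3^{d+1}e)^n$ polymers of $n$ cells contain a given cell. We can therefore fix $a=a(d)$ so that, for every polymer $A$,
$$\sum_{A'\text{ incompatible with }A}|w(A')|\,e^{2|A'|}\le|A|.$$
Under this condition the Kotecký–Preiss theorem [14] states that $\mathcal Z\ne0$ and $\log\mathcal Z=\sum_\Gamma\phi(\Gamma)$. The sum runs over clusters of polymers, and $\phi(\Gamma)$ is a holomorphic function of the weights of the polymers in $\Gamma$. Moreover, for each cell,
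$$\sum_{\Gamma\text{ containing the cell}}|\phi(\Gamma)|\,e^{\|\Gamma\|}\le1, \tag{3.10}$$
where $\|\Gamma\|$ is the total size of the polymers in $\Gamma$.

Now add $\zeta\varphi(t)O/\|O\|$ to $v_x$, where $\varphi\ge0$ has integral 1 and support in $[0,\tau]$. Condition (3.4) survives for $|\zeta|\le e^{-a}/2$. Only the clusters containing one particular cell depend on $\zeta$.

Differentiate at $\zeta=0$ by Cauchy's formula, and let $\varphi$ concentrate at $t=0$. Then (3.10) gives $|\langle O\rangle|\le2e^a\|O\|$. When two generators agree on $[-m\tau,m\tau]$, the clusters inside this window cancel in the difference. The remaining clusters have $\|\Gamma\|\ge m$, and (3.10) gives the last assertion. ∎

## 4. Adiabatic expansion

To apply Proposition 1 we need a change of variables of finite range that closes around the loop. The unitaries $W(s)$ have neither property. We obtain both after adding a second copy of the system that runs backwards:
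$$\hat H(s)=H(s)\otimes1+1\otimes H(1-s)=\sum_x\hat h_x(s). \tag{4.1}$$
Its Euclidean trace is $|Z(T)|^2$, and an insertion $O\otimes1$ has the same expectation as $O$ in the original system. In this section $|0\rangle$ and $N$ refer to the doubled sites. Define $\chi(\alpha)=\min(\alpha,1)$ on $[0,2]$, extended by $\chi(\alpha+2)=\chi(\alpha)+1$.

**Proposition 2.** *Assume (S). There are $c',M>0$ with the following property. For every $\kappa'>0$ there are an integer $R$ and a continuous, piecewise $C^1$, 2-periodic family of unitaries $F(\alpha)$ such that:*

*(F1) $F^\dagger AF$ is supported in $B(x,R)$ whenever $A$ is supported in $B(x,r)$;*

*(F2) $F^\dagger\partial_\alpha F$ is a sum over $x$ of terms supported in $B(x,R)$, with uniformly bounded norms;*

*(F3) $F(\alpha)^\dagger\hat H(\chi(\alpha))F(\alpha)$ has the form (3.1), (3.2) with constants $c',M$ and with $\|v_x\|\le\kappa'R^{-d}$.*

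*All constants are independent of $\Lambda$.*

The proof is in the appendix. We take $\kappa$ from Proposition 1 for these $c',M$, and choose $\kappa'=\kappa/3$. This fixes $R$ and $\delta$.

### 4.1. Absence of zeros

Choose $0<\eta<1/4$ with $4J_1\eta\le\delta/3$, and fix $s_0\in[0,1]$. There is a continuous, piecewise linear function $\alpha(s)$ with
$$\alpha(s+1)=\alpha(s)+2,\qquad|\alpha'|\le2/\eta,\qquad|\chi(\alpha(s))-s|\le2\eta, \tag{4.2}$$
which is constant for $|s-s_0|\le\eta$.

To construct it, map $[0,1-\eta]$ linearly onto $[0,1]$ and $[1-\eta,1]$ onto $[1,2]$. Precompose this with the map that equals $s_0$ within distance $\eta$ of $s_0$, is the identity beyond distance $2\eta$, and is linear in between. Distances are taken modulo 1.

Pass to the frame $F(\alpha(s))$ and to the time $t=T(s-s_0)$. The trace is unchanged because the frame is periodic. The generator becomes
$$G=F^\dagger\hat H(\chi(\alpha))F+F^\dagger\big[\hat H(s)-\hat H(\chi(\alpha))\big]F+\frac{\alpha'}T\,F^\dagger\partial_\alpha F. \tag{4.3}$$
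Each of the three terms contributes at most $\delta/3$ to $\|v_x\|$. For the first this is (F3). For the second it follows from (F1) and (4.2). For the third it follows from (F2) once $T\ge T_0$, with $T_0$ large enough. So $G$ is admissible, and $Z(T)\neq0$.

### 4.2. Expansion of an insertion

Put $\varepsilon=1/T$. For $|t|\le\eta T$ the frame is constant, and
$$G(t)=F^\dagger\Big[\hat H(s_0)+\sum_xy_x(t)\Big]F,\qquad y_x(t)=y_x^\varepsilon(t):=\hat h_x(s_0+\varepsilon t)-\hat h_x(s_0). \tag{4.4}$$
The first formula defines an admissible generator for any continuous $y=(y_x)$, Hermitian or not, with $y_x$ supported in $B(x,r)$ and $\|y\|:=\sup_{x,t}\|y_x(t)\|<\delta/3$.

Let $\|O\|=1$. Write $\Phi_m[y]$ for the expectation of $F^\dagger OF$ in the window $[-m\tau,m\tau]$, and put $\Phi_0=\langle0|F^\dagger OF|0\rangle$. By Proposition 1, the difference $\Delta_m=\Phi_m-\Phi_{m-1}$ is holomorphic on the ball $\|y\|<\delta/3$ and is bounded there by $Ce^{-m}$.

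Choose $\eta'\le\eta$ so that $\|y^\varepsilon\|\le\delta/6$ on the $m$-th window whenever $|\varepsilon|m\tau\le\eta'$. Put $m_*=\lfloor\eta'T/\tau\rfloor$. Proposition 1 compares the circle with the window $m_*$ and gives
$$\langle O(s_0)\rangle_T=\Phi_0+\sum_{m=1}^{m_*}\Delta_m[y^\varepsilon]+O(e^{-m_*}). \tag{4.5}$$

On the $m$-th window, $\|\partial_\varepsilon^jy^\varepsilon\|\le2J_j(m\tau)^j$ for $j\ge1$. Cauchy's estimates on the ball of half the radius, together with the chain rule, give
$$\frac1{j!}\big|\partial_\varepsilon^j\Delta_m[y^\varepsilon]\big|\le D_j\,m^je^{-m}\qquad(|\varepsilon|m\tau\le\eta'), \tag{4.6}$$
with constants $D_j$ independent of $m$, $s_0$ and $\Lambda$.

For an analytic loop, decrease $\eta'$ so that $\|y^\varepsilon\|\le\delta/6$ for all complex $\varepsilon$ with $|\varepsilon|m\tau\le2\eta'$. Cauchy's estimate in $\varepsilon$ then gives (4.6) with $D_j=C(\tau/\eta')^j$.

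Expand each term of (4.5) in $\varepsilon$, with a remainder of order $n$, and extend the sums of the Taylor coefficients to all $m$. There are three errors.

- The Taylor remainders add up to at most $D_n\varepsilon^n\sum_mm^ne^{-m}\le e\,n!\,D_n\varepsilon^n$.
- For $m>m_*$ we have $m\varepsilon\tau/\eta'\ge1$. An added term of order $k<n$ is thus at most $D_k(\tau/\eta')^{n-k}(m\varepsilon)^ne^{-m}$, and these are summed over $m$ in the same way.
- The last term of (4.5) is controlled by $e^{-m_*}\le e\,n!\,(\tau\varepsilon/\eta')^n$.

We obtain, uniformly in $s_0$ and $\Lambda$,
$$\Big|\langle O(s_0)\rangle_T-\sum_{k<n}e_k(s_0)\,T^{-k}\Big|\le C_n'\,T^{-n},\qquad|e_n|\le C'_n. \tag{4.7}$$
For an analytic loop, $C_n'\le C^{n+1}n!$.

Let $O$ be Hermitian and $\varepsilon$ real. Complex conjugation of $\Phi_m[y^\varepsilon]$ reverses the time ordering, and $y^\varepsilon(-t)=y^{-\varepsilon}(t)$. Hence $\overline{\Phi_m[y^\varepsilon]}=\Phi_m[y^{-\varepsilon}]$, so that
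$$\overline{e_k}=(-1)^ke_k. \tag{4.8}$$

Letting $T\to\infty$ at fixed $\Lambda$ and using (1.2), we find $e_0=\langle\Omega(s_0)|O|\Omega(s_0)\rangle$. This proves part (d) of Theorem 1.

### 4.3. The exponent

Differentiation of (1.1) gives
$$\partial_T\log Z=-\sum_x\int_0^1\langle h_x(s)\rangle_T\,ds. \tag{4.9}$$
Apply (4.7) to each $h_x(s)$. The coefficients are continuous in $s$, because the expansion is uniform. Write $\bar e_k$ for their integrals, summed over $x$. Then $\bar e_0=\int E$, and
$$\Big|\partial_T\Big(\log Z+T\!\int E\Big)+\sum_{k=1}^n\bar e_kT^{-k}\Big|\le J_0C'_{n+1}V\,T^{-n-1}.$$

At fixed $\Lambda$, (1.2) says that $\log Z+T\int E$ converges to $i\gamma$ modulo $2\pi i$. A term $\bar e_1\log T$ is therefore excluded, so $\bar e_1=0$. Integration from $T$ to infinity yields (2.3) and (2.4), with
$$a_k=\bar e_{k+1}/k,\qquad C_n=J_0C'_{n+1}.$$
The parity of $a_k$ follows from (4.8). This proves (a) and (b).

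For (c), hold the Hamiltonian at $H(0)$ for an additional time $L$, and consider
$$Z_L(T)={\rm Tr}\big[e^{-L(H(0)-E(0))}U_T(1,0)\big].$$
By flatness, this history is smooth with the same bounds $J_j$. Let the frame rest at $\alpha=2$ during the added interval, before it is modified near $s_0$ as in Section 4.1. The argument above then applies with constants independent of $L$.

The coefficients $e_k(s_0)$ depend only on the frame and on the Taylor series of $\hat H$ at $s_0$, so they are unchanged. Equation (4.9) holds at fixed $L$. Thus $Z_L$ satisfies (2.3) and (2.4) with a function $\xi_L$ obeying $|\partial_T\xi_L|\le CV/T^2$.

As $L\to\infty$ we have $Z_L\to K$, and a subsequence of the $\xi_L$ converges locally uniformly. The limit satisfies the same bounds. This completes the proof of Theorem 1. ∎

## 5. Spin models

In real time a gap suffices for an adiabatic theorem uniform in the volume [6]. In imaginary time, (1.5) shows that a rotating spin pays a price of order $1/T$ in the exponent. A state in which the spins do not rotate avoids this price and can overtake the ground state.

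**Theorem 2.** *Condition (S) cannot be replaced by a uniform gap. For arbitrarily large $V$ there are uniformly gapped loops of the form (2.1), in the trivial phase and with $e^{i\gamma}=-1$, of each of the following kinds:*

*(a) an analytic loop in $d=1$ with $Z(T)>0$ for $3\log V\le T\le3\sqrt V$;*

*(b) a flat loop in $d=2$ with $K(T)>0$ for $T_1\le T\le\kappa_1V^{1/4}$, where $T_1,\kappa_1>0$ are constants.*

Both loops consist of real matrices. By (1.2), $Z$ and $K$ are negative for large $T$, so they vanish at periods that diverge with $V$.

### 5.1. The ring

Take a ring with an odd number $V$ of sites. Each site carries a bit $b_x\in\{0,1\}$ and a spin. With $h$ as in (1.4), let
$$H(s)=b_1+\sum_x(b_x-b_{x+1})^2+\sum_x\big[(1-b_x)\,h_x(2\pi s)+b_x\,h_x(0)\big]. \tag{5.1}$$
The ground state is a product state with all $b_x=0$. The gap is 1 and $e^{i\gamma}=(-1)^V=-1$. At $s=0$, linear interpolation to $\sum_x(b_x+h_x(0))$ keeps the gap open, so the loop is in the trivial phase.

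The bits are conserved. A site with $b_x=0$ contributes the factor $z(T)$ of (1.5), and a site with $b_x=1$ contributes $z_0=1+e^{-T}\ge|z|$. A non-constant configuration has at least two walls, and each set of walls belongs to two configurations. For $Ve^{-T}\le1$ we therefore have
$$Z/z_0^V=-\exp\Big[-\frac{\pi^2V}T\big(1+O(T^{-2})\big)\Big]+e^{-T}+O(V^2e^{-2T}).$$
Since $3<\pi$, the second term dominates throughout the range in (a) when $V$ is large.

### 5.2. The comb

In the ring, the competing state cannot be reached from the ground state, so it does not affect $K$. We now build a model in which it can.

Take the sites $(i,j)$ with $1\le i\le n$ and $0\le j\le n$, so that $V=n(n+1)$. The root is $o=(1,0)$. The parent $x^-$ of $(i,j)$ is $(i,j-1)$ if $j\ge1$, and $(i-1,0)$ if $j=0$ and $i\ge2$. The row $j=0$ is the spine, and the columns above it are the teeth.

Each site has a bit $b_x$ with flip operator $X_x$. Let $\pi_x$ project on the configurations in which the children of $x$ are empty and, for $x\ne o$, the parent is occupied. With $g=1/4$ define
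$$H_b=b_o+\sum_{x\ne o}\big[b_x(1-b_{x^-})+\pi_x(1-X_x)\big]-g\,\pi_oX_o. \tag{5.2}$$
Each site also carries two spins, each with Hamiltonian $(1-b_x)h(\vartheta(s))+b_xh(0)$. The one exception is a spin at the root, which always has Hamiltonian $h(0)$. The angle $\vartheta$ rises smoothly from $0$ to $2\pi$ and is flat at both ends. Let $H(s)$ be the sum of $H_b$ and these terms.

*Gap and phase.* At $g=0$ the terms $\pi_x(1-X_x)$ are positive and annihilate the empty configuration. The other terms have a unique zero-energy state, with empty bits, and a gap of at least 1. So the gap is at least $1-2g=1/2$.

For real matrices $e^{i\gamma}=\pm1$, so it is independent of $g$. At $g=0$ it equals $(-1)^{2V-1}=-1$. Switching off $g$ and then interpolating linearly to an on-site Hamiltonian shows that the loop is in the trivial phase.

Call a configuration *legal* if every occupied site other than $o$ has an occupied parent. The flips in (5.2) preserve legality. There are at most $(n+2)^n$ legal configurations. Each allows at most $4n$ flips and has a diagonal matrix element between $0$ and $5n$.

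We have $\Omega(0)=\psi\otimes|{\uparrow}\cdots{\uparrow}\rangle$, where $\psi$ is the ground state of $H_b$. Its energy lies in $[-1/4,0]$. By the Perron–Frobenius theorem $\psi\ge0$. It is supported on legal configurations, and $\psi(\emptyset)^2\ge3/4$ because $H_b\ge1-|\emptyset\rangle\langle\emptyset|-g$.

*The full configuration.* We claim that
$$\psi(\text{full})\ge e^{-Cn^{3/2}}. \tag{5.3}$$
For any $t>0$,
$$\psi(\text{full})\ge e^{-t/4}\,\psi(\emptyset)\,\langle\text{full}|e^{-tH_b}|\emptyset\rangle.$$
All paths of flips contribute positively to the last factor. Take $t=1+t'$ with $t'=n^{3/2}$.

In the first unit of time let the spine fill up. This has weight at least $ge^{-5n}/n!$. Afterwards keep the spine fixed, which costs at most a factor $e^{-2t'}$. The heights of the teeth then perform $n$ independent reflecting random walks on $\{0,\dots,n\}$ with unit rates.

A reflecting walk is a folded free walk. It therefore moves from $0$ to $n$ with at least the probability that two independent Poisson variables of mean $t'$ equal $\lfloor t'\rfloor+n$ and $\lfloor t'\rfloor$. By Stirling's formula this is at least $e^{-C\sqrt n}$. Multiplying over the teeth proves (5.3).

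*One spin.* Let $z_*$ be the amplitude for a spin with Hamiltonian $h(\vartheta(s))$ to return to $|{\uparrow}\rangle$. In the rotating frame, the ratio $\zeta$ of its two components obeys
$$\zeta'=-T\zeta-\tfrac12\vartheta'(1+\zeta^2),\qquad\zeta(0)=0,$$
and $\log|z_*|=\frac12\int\vartheta'\zeta\,ds$. Hence $\zeta=-\vartheta'/(2T)+O(T^{-2})$. For $T\ge T_1$, and with a constant $c_1>0$, this gives
$$\tfrac12\le\lambda:=z_*^2\le e^{-c_1/T}.$$

*The kernel.* Expand $K(T)$ in paths of the bits. A path has a non-negative weight from $H_b$ and $\psi$, multiplied by a real amplitude for each spin. Each spin amplitude has modulus at most 1. It equals 1 at a site that is always occupied, and $z_*$ at a site that is always empty. Away from the root the amplitudes occur squared.

Paths on which the root stays occupied therefore contribute non-negatively. Among them, the constant full path gives at least $\psi(\text{full})^2e^{-5nT}$.

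Every other path passes through $\emptyset$. If it has $k$ flips, at least $V-1-k$ sites other than $o$ are always empty, so its spin factor has modulus at most $\lambda^{V-1-k}$. The paths with $k$ flips from a given start have total weight at most $(4nT)^k/k!$. Summing over $k$ and over the start, we get
$$K(T)\ge e^{-Cn^{3/2}-5nT}-(n+2)^n\,e^{-c_1n^2/T+8nT}.$$
This is positive for $T_1\le T\le\kappa_1V^{1/4}$ when $\kappa_1$ is small enough, which proves (b). ∎

## 6. Discussions

We have shown that the Euclidean method of [2] survives the thermodynamic limit throughout the interior of the trivial gapped phase. The period needed for the phase per site does not grow with the volume. For the total phase of an analytic loop, a period of order $\log V$ is enough. No semiclassical expansion enters the argument.

The extrapolation in Corollary 2 follows the idea of [11]. In imaginary time the odd orders drop out of the phase automatically and no oscillating terms appear. The new ingredient is the extensive, factorial bound on the remainder, which makes the error exponentially small in $T$.

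The two models explain why (S) is needed. In both, a macroscopically different state lies at an energy of order 1 above the ground state, and (2.2) forbids exactly this. In the comb the competing state wins even though the evolution starts from the exact ground state.

The results have limits. The constants are independent of $V$ but are far from optimal. They control the adiabatic error only, and we make no claim about the cost of sampling a complex path integral. Fermions and topologically ordered phases are not treated; for the latter one expects the trace of a non-Abelian holonomy in place of $e^{i\gamma}$. We also leave open whether a gap alone suffices for $K(T)$ in one dimension.

## Appendix A. Construction of the frame

We write $O(\beta^{-\infty})$ for a quantity that falls faster than any power of $\beta$, uniformly in $\Lambda$ and in all time parameters.

### A.1. Local decomposition

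We use one standard consequence of the Lieb–Robinson bound [15]. Let a unitary be generated over a bounded interval by an almost local Hermitian family. Then conjugation by it, or by its adjoint, maps almost local families to almost local families. The new decay function depends only on the two given ones and on the length of the interval.

Let $P_X$ project the sites of $X$ on $|0\rangle$, and let $\mathbb E_X$ be the partial expectation in $|0\rangle$ over those sites. The maps $\mathbb E_X$ commute, have norm one, and satisfy $\mathbb E_X(A)|0\rangle=P_XA|0\rangle$. Order the sites, and for an operator $Q$ put
$$Q^y=\mathbb E_{<y}(1-\mathbb E_y)Q,\qquad Q^{y,\rho}=\mathbb E_{\Lambda\setminus B(y,\rho)}Q^y.$$
Then $Q=\langle Q\rangle_0+\sum_yQ^y$, where $\langle Q\rangle_0=\langle0|Q|0\rangle$. Also $Q^{y,-1}=0$. The next lemma is a relative bound of the kind used in proofs of gap stability [13, 16].

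**Lemma A1.** *Let $Q=\sum A_x$ with $A_x$ Hermitian and almost local, and let $|0\rangle$ be an eigenvector of $Q$. Then $Q^{y,\rho}$ is Hermitian, is supported in $B(y,\rho)$, and annihilates $|0\rangle$. For $R\ge-1$,*
$$\pm\Big(Q-\langle Q\rangle_0-\sum_yQ^{y,R}\Big)\le\mu(R)\,N, \tag{A.1}$$
*where $\mu(R)=O(R^{-\infty})$ depends only on $d$ and the decay function.*

*Proof.* We have $Q^y|0\rangle=(P_{<y}-P_{\le y})Q|0\rangle=0$, and hence $Q^{y,\rho}|0\rangle=0$.

If $|x-y|\le\rho/2$, approximate $A_x$ inside $B(y,\rho)$. Otherwise approximate it by an operator that does not act on $y$. This gives
$$\|Q^y-Q^{y,\rho}\|\le4\sum_xf\big(\max(\rho/2,|x-y|)-1\big)=O(\rho^{-\infty}),$$
where $f$ is extended by $f(0)$ to negative arguments.

A Hermitian operator $A$ supported in a set $B$ and annihilating $|0\rangle$ obeys $\pm A\le\|A\|(1-P_B)\le\|A\|\sum_{x\in B}n_x$. Apply this to $Q^{y,\rho}-Q^{y,\rho-1}$, and sum over $y$ and $\rho>R$. We obtain (A.1) with
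$$\mu(R)=\sum_{\rho>R}(2\rho+1)^d\sup_y\|Q^{y,\rho}-Q^{y,\rho-1}\|.\qquad∎$$

### A.2. Unitaries of finite range

The following is a variant of the circuit decomposition of [17].

**Lemma A2.** *For each integer $\beta\ge1$ there is a continuous, piecewise $C^1$ family of unitaries $W_\beta(u)$ with the following properties, where $\rho_\beta=2\beta(2\beta+1)^d$.*

*(i) Conjugation by $W_\beta$ or $W_\beta^\dagger$ enlarges supports by at most $\rho_\beta$.*

*(ii) $W_\beta^\dagger\partial_uW_\beta$ is a sum over $x$ of uniformly bounded terms supported in $B(x,2\rho_\beta)$.*

*(iii) If $A$ is supported in a ball of radius $\rho$, then*
$$\|W_\beta^\dagger AW_\beta-W^\dagger AW\|\le(1+\rho)^d\,\|A\|\,O(\beta^{-\infty}),$$
*and the same holds with the unitaries replaced by their adjoints.*

*Proof.* Divide the sites into the $I=(2\beta+1)^d$ residue classes modulo $2\beta+1$. Let $W^{(j)}$ be generated by the $g_x$ of the first $j$ classes, with $W^{(0)}=1$. Write $W^{(j)}=W^{(j-1)}Y_j$, so that $W=Y_1\cdots Y_I$.

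The factor $Y_j$ is generated by the operators $\tilde g_x=W^{(j-1)\dagger}g_xW^{(j-1)}$, with $x$ in class $j$. They are almost local, with a decay function $\tilde f$ independent of $j$ and $\beta$.

Replace $\tilde g_x$ by $\tilde g_x^\beta=\mathbb E_{\Lambda\setminus B(x,\beta)}\tilde g_x$. Within one class these operators have disjoint supports, so they generate a tensor product $Y_j^\beta$ of local unitaries. Put $W_\beta=Y_1^\beta\cdots Y_I^\beta$. Each factor enlarges supports by at most $2\beta$, which gives (i) and (ii).

For (iii), replace the factors one at a time, beginning with the one applied first to $A$. By Duhamel's formula, the $j$-th replacement costs at most
$$\int du\sum_{x\in\text{class }j}\big\|[\tilde g_x-\tilde g^\beta_x,\,A'(u)]\big\|,$$
where $A'(u)$ has norm $\|A\|$ and is supported in a ball of radius $\rho+\rho_\beta$.

Each summand is at most $4\tilde f(\beta)\|A\|$. If $x$ lies at distance $l>\beta$ from that ball, the summand is also at most $2\tilde f(l-1)\|A\|$. Summing over $x$ and $j$ gives (iii), since $I$ and $\rho_\beta$ are polynomial in $\beta$. The statement for adjoints follows by applying this bound to $W_\beta AW_\beta^\dagger$. ∎

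### A.3. Proof of Proposition 2

We close the frame by an on-site rotation between the two copies, using a swap in the manner of [18]. Let
$$\mathsf S_\theta=\prod_x\exp\big[i\pi\theta(1-\text{swap}_x)/2\big].$$
This unitary fixes $|0\rangle$, equals 1 at $\theta=0$, and exchanges the copies at $\theta=1$. Put $J=W(0)^\dagger W(1)$. Since $H(1)=H(0)$, $J$ fixes $|0\rangle$ up to a phase. Define
$$\begin{aligned}\hat W(\alpha)&=W(\alpha)\otimes W(1-\alpha)&&(0\le\alpha\le1),\\ \hat W(1+\theta)&=\big(W(0)\otimes W(0)\big)L_\theta,\quad L_\theta=\mathsf S_\theta(J\otimes1)\mathsf S_\theta^\dagger&&(0\le\theta\le1).\end{aligned} \tag{A.2}$$
The two formulas agree at $\alpha=1$, and $\hat W(2)=W(0)\otimes W(1)=\hat W(0)$.

Put $Q=\hat W^\dagger\hat H(\chi(\alpha))\hat W$. It is a sum of almost local terms with a decay function $f$ independent of $\alpha$, and $|0\rangle$ is its ground state.

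For $0\le\alpha\le1$, (2.2) gives $Q-\langle Q\rangle_0\ge cN$, because the number of excited doubled sites is at most the sum of the numbers in the two copies. For $\alpha=1+\theta$, it gives $Q-\langle Q\rangle_0\ge cL_\theta^\dagger NL_\theta$. Lemma A1 with $R=-1$, applied to $L_\theta NL_\theta^\dagger$, yields $L_\theta NL_\theta^\dagger\le M'N$. Equivalently, $L_\theta^\dagger NL_\theta\ge N/M'$. So for some $c_2>0$ and all $\alpha$,
$$Q-\langle Q\rangle_0\ge c_2N. \tag{A.3}$$

Define $F(\alpha)$ by (A.2) with $W_\beta$ in place of $W$ everywhere, including in $J$. It closes exactly, for the same algebraic reason. Put $R=2(r+3\rho_\beta)$.

By Lemma A2, $F^\dagger AF$ is supported in $B(x,R/2)$ for $A$ supported in $B(x,r)$, and (F1) and (F2) hold. Applying part (iii) of the lemma to the factors in (A.2) one after another gives
$$\Delta_x:=F^\dagger\hat h_xF-\hat W^\dagger\hat h_x\hat W,\qquad\max_x\|\Delta_x\|=O(\beta^{-\infty}).$$

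Let $Q_F=F^\dagger\hat H(\chi(\alpha))F$. Its component $Q_F^y$ is supported in $B(y,R)$. Set
$$k_y=Q^{y,R},\qquad v_y=Q_F^y-Q^{y,R}=(Q_F-Q)^{y,R}.$$
Then $Q_F$ has the form (3.1). By Lemma A1, $k_y$ is Hermitian and annihilates $|0\rangle$. Together with (A.3), the lemma gives
$$\big(c_2-\mu(R)\big)N\le\sum_yk_y\le\big(\mu(-1)+\mu(R)\big)N.$$
For large $\beta$ we may therefore take $c'=c_2/2$ and $M=\mu(-1)+c_2$. Neither depends on $\beta$. Finally,
$$\|v_y\|\le\sum_x\|(1-\mathbb E_y)\Delta_x\|\le2(R+1)^d\max_x\|\Delta_x\|+2\!\!\sum_{|x-y|>R/2}\!\!f(|x-y|-1)=O(\beta^{-\infty}).$$
Since $R$ grows only polynomially in $\beta$, this is less than $\kappa'R^{-d}$ for large $\beta$. This proves (F3). ∎
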